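\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

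\begin{document}
\title{The Optimal Convex Rate for Secret Communication\\ Against a Monitored Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wiretap channel whose state is set by an adversary and monitored, strictly causally, by the transmitter. For two states and an oblivious adversary, Tahmasbi, Bloch, and Yener showed that one code attains $C(p)=\max[\I(U;Y)-\I(U;Z|S)]$ at whichever state type $p$ occurs, and they stated a matching converse. We show that higher rates are achievable, so that this converse does not hold. We determine the largest achievable convex function of the type: it is the lower convex envelope of the feedback secrecy capacity for i.i.d.\ states. The result holds for all finite alphabets, for every monitoring channel, and for adversaries that react to their observations with any delay tending to infinity. In a two-state example, the optimal rate is $1/(1+\min\{\alpha,1-\alpha\})$, whereas $C=|1-2\alpha|$. Neither the convexity nor the condition on the delay can be dropped. Without convexity a largest achievable function need not exist, and under a bounded delay even $C$ may be out of reach.
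\end{abstract}

\section{Introduction}

The wiretap channel of Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} models an eavesdropper that is passive and has a known channel. Arbitrarily varying wiretap channels remove both assumptions by handing the channel state to the adversary. Their secrecy capacity with common randomness has a multi-letter expression~\cite{WNB}, which reduces to a single letter when the type of the state sequence is prescribed~\cite{GCP}. Jammers with knowledge of the channel input have also been considered~\cite{Janda}. In these works the rate is fixed beforehand and is dictated by the worst admissible attack.

A second line of work lets the rate depend on the attack that actually takes place. Without secrecy, a little feedback suffices to reach the capacity of the time-averaged channel~\cite{ESSG,LF}. Tahmasbi, Bloch, and Yener~\cite{TBY} brought this idea to secrecy by giving the transmitter a noisy monitor of the state; see also~\cite{TBY2} for a wireless variant. They achieve, for all types $p$ at once, the rate
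\begin{align}
C(p)=\max_{P_{UX}}\big[\I(U;Y)-\I(U;Z|S)\big],\qquad S\sim p, \label{eq:C}
\end{align}
which is the capacity found in~\cite{GCP} for a known type. Their theorem concerns two states, a monitor that distinguishes them, and a state sequence that does not depend on the adversary's observations. We know of no better rate for this problem, and \cite[Theorem~2]{TBY} asserts that there is none.\footnote{Statement numbers refer to the arXiv version of~\cite{TBY}.}

A monitor, however, reveals more than a type: it indicates \emph{which} past symbols were exposed. For random states, such information is known to increase secrecy rates, through public discussion~\cite{Maurer}, over erasure channels with state feedback~\cite{Czap}, and over multi-antenna channels with delayed state information~\cite{Yang}. For a general memoryless wiretap channel with feedback, single-letter results are limited to inner and outer bounds~\cite{Bassi}.

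We determine how much of this gain survives when the states form an arbitrary sequence of unknown type. Let $\Cfb(p)$ be the secrecy capacity with monitoring when the states are i.i.d.\ according to $p$, and let $C^*$ be its lower convex envelope. We construct one sequence of codes that achieves $C^*$ at the realized type, and we show that no larger convex function is achievable. In the setting of~\cite{TBY} we have $C^*\geq C$, and the inequality can be strict at every mixed type. Our codes also cover arbitrary finite state sets, monitors that confuse some states, and adaptive adversaries whose reaction delay grows, however slowly. Two counterexamples then show that the two remaining restrictions are needed.

Several ingredients come from earlier work. We make an arbitrary sequence look locally stationary by viewing it at a random scale, as in the prediction methods of Drucker~\cite{Drucker} and Qiao and Valiant~\cite{QV}. We use Ahlswede's robustification and elimination techniques~\cite{Ahl86,Ahl78}, and a hash function of the dual universal kind studied by Hayashi and Tsurumaru~\cite{HT}. Convex envelopes play a similar role in online learning under constraints~\cite{MTY}. Our examples use a binary form of the three-slot scheme of Yang \emph{et al.}~\cite{Yang}, and their converses adapt the key-balance argument of Czap \emph{et al.}~\cite{Czap}.

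Section~\ref{sec:model} sets up the model and states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:examples} analyzes the three examples, and Section~\ref{sec:disc} lists what remains open.

\section{Problem Formulation and Main Results}
\label{sec:model}

\subsection{Notation}
All alphabets are finite and logarithms are in base $2$. We write $\calP(\calS)$ for the set of distributions on $\calS$, $P_{\bs}$ for the type of a sequence $\bs$, $X^i$ for $(X_1,\dots,X_i)$, and $\Ent_2$ for the binary entropy function. Boldface letters denote whole sequences. If $\bW$ takes at most $2^K$ values and $P_{\bW V}$ is at total variation distance $\theta$ from $P_{\bW}\times P_V$, the continuity of entropy and Jensen's inequality give
\begin{align}
\I(\bW;V)\leq \theta K+\Ent_2(\theta). \label{eq:cont}
\end{align}

\subsection{Problem Formulation and Main Results}
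A memoryless channel $W_{YZ\oX|XS}$ is used $N$ times. The transmitter chooses $X$ and observes $\oX$, the adversary chooses $S$ and observes $Z$, and the receiver observes $Y$. For $q\in\calP(\calS)$, let $W^q_{Y|X}$ and $W^q_{\oX|X}$ be the channels to $Y$ and $\oX$ averaged over $S\sim q$. As in~\cite{TBY}, we assume that the main channel has positive capacity with common randomness. Equivalently,
\begin{align}
\text{for every } q\in\calP(\calS),\quad W^q_{Y|X}(\cdot|x)\text{ depends on } x. \label{eq:pos}
\end{align}
We write $q\sim p$ if $W^q_{\oX|X}=W^p_{\oX|X}$. The monitor is \emph{identifying} if $q\sim p$ implies $q=p$.

The message $\bW$ consists of $K$ uniform bits, and the legitimate parties share a secret random variable $Q$. The input $X_i$ is a function of $\bW$, $Q$, $\oX^{i-1}$, and private randomness. At the end, the transmitter computes a number $\psi\leq K$ from $\oX^N$, $Q$, and its private randomness. From $(\bY,Q)$ the receiver must recover $\psi$ and the first $\psi$ bits of $\bW$. The probability that it fails is denoted by $P_e$.

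An adversary has \emph{delay $\tau$} if each $S_i$ is a function of $Z^{i-\tau}$. It is \emph{oblivious} if $\bS$ is a fixed sequence. Randomized adversaries are covered by conditioning on their coins. The model of~\cite{TBY} is the case of two states, an identifying monitor, outputs that are conditionally independent given $(X,S)$, and an oblivious adversary.

\begin{definition}
\label{def:ach}
A continuous function $R:\calP(\calS)\to[0,\infty)$ is \emph{achievable} against a class of adversaries if there is a sequence of codes with $\Ent(Q)/N\to0$ such that, uniformly over the class and for every $\zeta>0$,
\begin{align}
P_e\to0,\qquad \I(\bW;\bZ)\to0,\qquad \Pb\big(\psi/N<R(P_{\bS})-\zeta\big)\to0 .
\end{align}
When no class is named, the adversaries are oblivious.
\end{definition}

An \emph{$L$-letter strategy} consists of a finite random variable $U$ and a rule that produces each $X_i$, $i\leq L$, from $U$, $\oX^{i-1}$, and private randomness. Let $\I_q$ denote mutual information when the states are i.i.d.\ according to $q$. Define
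\begin{align}
\Cfb(p)=\sup_{L\geq1}\ \sup_{L\text{-letter strategies}}\ \frac1L\Big[\min_{q\sim p}\I_q(U;Y^L)-\max_{q\sim p}\I_q(U;Z^L|S^L)\Big], \label{eq:Cfb}
\end{align}
and let $C^*$ be the pointwise supremum of the affine functions on $\calP(\calS)$ that lie below $\Cfb$.

We have $0\leq C^*\leq\Cfb\leq\log|\calY|$, and $C^*$ is convex and lower semicontinuous. It is also upper semicontinuous, because $q\to p$ implies $q=(1-\eta)p+\eta q'$ with $q'\in\calP(\calS)$ and $\eta\to0$. Hence $C^*$ is the largest continuous convex function below $\Cfb$.

\begin{theorem}[Achievability]
\label{thm:ach}
For every $\zeta>0$ there are constants $\tau$ and $\xi>0$ such that, for all large $N$, some code with $\Ent(Q)\leq\zeta N$ satisfies
\begin{align}
\max\Big\{P_e,\ \I(\bW;\bZ,Q),\ \Pb\big(\psi/N<C^*(P_{\bS})-\zeta\big)\Big\}\leq 2^{-\xi N}
\end{align}
against every adversary with delay $\tau$. Consequently, $C^*$ is achievable against adversaries with delay $\tau_N$ whenever $\tau_N\to\infty$.
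\end{theorem}

\begin{theorem}[Converse]
\label{thm:conv}
Every achievable function $R$ satisfies $R\leq\Cfb$. Consequently, $C^*$ is the largest achievable convex function. If $\Cfb$ is continuous and convex, then $C^*=\Cfb$ is the largest of all achievable functions.
\end{theorem}

\begin{remark}
For an identifying monitor, the term $L=1$ in~\eqref{eq:Cfb} equals $C(p)$. For fixed $P_{UX}$, the bracket in~\eqref{eq:C} is continuous and convex in $p$. Hence $C\leq C^*$, and Theorem~\ref{thm:ach} contains \cite[Theorem~1]{TBY}. Corollary~\ref{cor:cr} below also recovers the $O(\log N)$ bits of common randomness obtained there.
\end{remark}

\begin{remark}
Convexity has an operational meaning. Using a code twice guarantees the average of $R$ at the two types, and convexity says that this is at least $R$ at the overall type.
\end{remark}

We next compute the gain in an example. Call a channel a \emph{selection channel} if $X$ is a vector of bits and
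\begin{align}
\oX=S,\qquad Y=(S,X_{\calB_S}),\qquad Z=(S,X_{\calE_S}),
\end{align}
where $\calB_s\neq\emptyset$ and $\calE_s$ are disjoint sets of coordinates. Such a channel satisfies~\eqref{eq:pos} and has an identifying monitor. Its outputs are deterministic, and hence conditionally independent, given $(X,S)$.

\begin{theorem}[An exact rate]
\label{thm:swap}
Consider the selection channel with $\calS=\{0,1\}$, $X=(X_0,X_1)$, $\calB_s=\{s\}$, and $\calE_s=\{1-s\}$. With $\alpha=p(1)$,
\begin{align}
C(\alpha)=|1-2\alpha|,\qquad C^*(\alpha)=\Cfb(\alpha)=\frac{1}{1+\min\{\alpha,1-\alpha\}}.
\end{align}
Thus $C^*$ is the largest achievable function, and $C^*(\alpha)>C(\alpha)$ for all $0<\alpha<1$.
\end{theorem}

\begin{remark}
This channel meets all the assumptions of~\cite{TBY}, so \cite[Theorem~2]{TBY} is false as stated. The following scheme, adapted from~\cite{Yang}, shows this directly. Send two random bits, and let $k$ be the one that reaches the receiver. Next send $(w_0\oplus k,w_1\oplus k)$ for two message bits $w_0,w_1$. Finally, send on both coordinates the bit that the adversary has just overheard. The rate is $2/3$ for every state sequence, with no error and no leakage, while $C(1/2)=0$. The step that fails in~\cite{TBY} is the Markov chain for the auxiliary variables. These contain future outputs, which depend on the current state through the monitor.
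\end{remark}

\begin{remark}
The gain is not peculiar to selection channels. Suppose that $\oX=S$ and that some state $s$, taken alone, has secrecy capacity $C_s>0$, attained by a pair $(V,X)$. Following~\cite{Maurer}, send $n$ independent copies of this pair. Then use an ordinary channel code to announce the slots $i$ with $S_i=s$, together with the modular sums $U_i+V_i$ for those slots, where the $U_i$ are independent and uniform on the alphabet of $V$. By~\eqref{eq:pos} this takes $O(n)$ channel uses, uniformly in $p$. Even if the adversary learns the announcement, the bracket in~\eqref{eq:Cfb} is at least
\[
np(s)\big[\Ent(V|Z,S=s)-\Ent(V|Y,S=s)\big]-o(n)=np(s)C_s-o(n).
\]
Hence $C^*(p)\geq c\,p(s)$ for a constant $c>0$. For the binary symmetric example of~\cite{TBY} with a noiseless monitor, this gives $C^*(\alpha)>0$ for all $\alpha<1$, whereas $C(\alpha)=0$ for $\alpha\geq1/2$.
\end{remark}

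One would like a single code that matches, at every type, the best code designed for that type. This is impossible in general, and so is achieving $\Cfb$.

\begin{theorem}[No pointwise optimum]
\label{thm:nomax}
There is a selection channel with five states, and there are types $p_{\sB}$ and $p^*$, with the following properties. Some achievable function equals $3/5$ at $p_{\sB}$, and another equals $1$ at $p^*$. Every achievable function satisfies
\begin{align}
R(p_{\sB})+9R(p^*)\leq 19/2. \label{eq:tradeoff}
\end{align}
In particular, this channel has no largest achievable function.
\end{theorem}

Finally, the condition $\tau_N\to\infty$ is necessary, even for the smaller rate $C$.

\begin{theorem}[Bounded delay]
\label{thm:delay}
For every integer $\tau\geq1$ there are a number $\lambda>0$ and a channel, with $\oX=S$ and conditionally independent outputs, such that $C(p)\geq0.9\lambda$ for all $p$, while every function achievable against delay $\tau$ has $\min_pR(p)\leq0.6\lambda$.
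\end{theorem}

\section{Proof of Theorem~\ref{thm:ach}: Achievability Scheme}
\label{sec:ach}

The idea is to run codes designed for i.i.d.\ states in places where the actual states are nearly stationary, and to repair the remaining damage at the end. There are four steps.
\begin{itemize}
\item In Section~\ref{sec:inner}, we choose finitely many inner feedback codes and a rule for selecting one from training data.
\item In Section~\ref{sec:frame}, we interleave these codes inside a frame of constant length, at a random scale. For every state sequence, the expected error and leakage are small.
\item In Section~\ref{sec:outer}, we concatenate frames. A syndrome removes the errors and a hash function removes the leakage.
\item In Section~\ref{sec:cr}, we reduce the common randomness for oblivious adversaries.
\end{itemize}
Throughout, $\rho=\lceil\log|\calY|\rceil\geq1$, and $\epsilon\in(0,1/20)$ is small and fixed.

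\subsection{Inner Codes and Their Selection}
\label{sec:inner}
An \emph{inner code} $\kappa$ of length $L$ is an $L$-letter strategy whose variable is a uniform message $M\in\{0,1\}^{k_\kappa}$, with $k_\kappa\leq\rho L$, together with a decoder $\widehat M(Y^L)$. Its \emph{cost} on a state vector $s^L$ is
\begin{align}
c_\kappa(s^L)=\Ex\big[d_H(M,\widehat M)\,\big|\,s^L\big]+\I(M;Z^L|s^L)\in[0,2\rho L],
\end{align}
where $d_H$ is the Hamming distance. We say that $\kappa$ \emph{suits} $q$ if
\begin{align}
k_\kappa/L>C^*(q)-\epsilon\qquad\text{and}\qquad \Ex_{q^{\otimes L}}\big[c_\kappa(S^L)\big]<\epsilon L. \label{eq:suits}
\end{align}
Let $\sigma(q)(x,\overline x)=|\calX|^{-1}W^q_{\oX|X}(\overline x|x)$. Then $\sigma(q)=\sigma(p)$ if and only if $q\sim p$, and $\|\sigma(q)-\sigma(p)\|_1\leq\|q-p\|_1$. The next lemma is proved in Appendix~\ref{app:library}.

\begin{lemma}
\label{lem:library}
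There are $L\geq1/\epsilon$, $\eta>0$, a finite set $\calK$ of inner codes of length $L$, and a map $\widehat\sigma\mapsto\kappa(\widehat\sigma)\in\calK$ such that $\kappa(\widehat\sigma)$ suits $q$ whenever $\|\widehat\sigma-\sigma(q)\|_1<\eta$.
\end{lemma}

\subsection{Coding over One Frame}
\label{sec:frame}
Fix large integers $\Lambda$ and $\ell_0$. A \emph{frame} consists of $n=\ell_0(L+1)^\Lambda$ channel uses, during which the transmitter reads bits in order from a uniform stream. The common randomness of a frame has three parts:
\begin{itemize}
\item a scale $j$, uniform on $\{0,\dots,\Lambda-1\}$, which defines $\ell=\ell_0(L+1)^j$;
\item independent shifts $\Theta_1,\dots,\Theta_L$, uniform on $\mathbb Z_\ell$;
\item $n/(L+1)$ independent training symbols, uniform on $\calX$.
\end{itemize}
The frame is cut into \emph{windows} of length $(L+1)\ell$, and each window into \emph{segments} $0,\dots,L$ of length $\ell$. In each window, segment $0$ carries $\ell$ training symbols. The transmitter computes the joint type $\widehat\sigma$ of these symbols and the corresponding monitor outputs, and selects $\kappa=\kappa(\widehat\sigma)$. It then reads $\ell k_\kappa$ bits and runs $\ell$ independent copies of $\kappa$ on them. Copy $u\in\mathbb Z_\ell$ sends its $t$-th symbol at position $u+\Theta_t$ of segment $t$. Each copy therefore has its earlier monitor outputs when it needs them.

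The list of selected codes is the \emph{schedule} of the frame. For large $\ell_0$ we have $n\geq2/\epsilon$, the schedule fits in $\epsilon n$ bits, and the common randomness has entropy at most $(1+\log|\calX|)\epsilon n$.

Let $D$ be the string of bits read in the frame and $k$ its length. Let $e$ be the number of these bits that the inner decoders get wrong when given the schedule. Let $G$ consist of the common randomness, the schedule, and the adversary's outputs in the frame. For a fixed state sequence, put $\imath=\log\big(2^kP(D|G)\big)$. The variables $k$, $e$, and $\imath^+=\max\{\imath,0\}$ lie in $[0,\rho n]$.

\begin{lemma}
\label{lem:frame}
If $\Lambda$ and $\ell_0$ are large enough, then for every $\bs\in\calS^n$,
\begin{align}
\Ex[k]\geq n\big(C^*(P_{\bs})-3\rho\epsilon\big),\qquad \Ex[e+\imath^+]\leq 4.5\,\rho\epsilon n .
\end{align}
\end{lemma}

\begin{proof}
Draw the scale, and then pick one of the windows uniformly at random. Let $q$ be the type of $\bs$ on this window and $q_0,\dots,q_L$ its types on the segments, so that $q$ is their average and $\Ex[q]=P_{\bs}$. Put $\Delta=\sum_{t=0}^L\|q_t-q\|_1$.

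For $0\leq j\leq\Lambda$, cut the frame into consecutive intervals of length $\ell_0(L+1)^j$, and let $v_j\in[0,1]$ be the mean squared Euclidean norm of their types. At scale $j$, the mean of $\|q_t-q\|_2^2$ over windows and segments is $v_j-v_{j+1}$. These differences sum to at most $1$. By the Cauchy--Schwarz inequality,
\begin{align}
\Ex[\Delta]\leq(L+1)\sqrt{|\calS|/\Lambda}.
\end{align}
Given the scale and the window, $\widehat\sigma$ is an average of $\ell$ independent indicator vectors and has mean $\sigma(q_0)$. Hence
\[
\Ex\|\widehat\sigma-\sigma(q)\|_1\leq\sqrt{|\calX||\overline{\calX}|/\ell_0}+\Ex[\Delta].
\]
Call the window \emph{good} if $\Delta\leq\epsilon$ and the selected code suits $q$. By Markov's inequality and Lemma~\ref{lem:library}, the window is good with probability at least $1-\epsilon$ once $\Lambda$ and $\ell_0$ are large.

At every scale, the frame contains $n/(L+1)$ copies, divided equally among its windows. Since $0\leq C^*\leq\rho$ and $L\geq1/\epsilon$,
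\begin{align}
\frac{\Ex[k]}{n}=\frac{L}{L+1}\,\Ex\Big[\frac{k_\kappa}{L}\Big]\geq\Ex\big[C^*(q)\big]-\epsilon-2\rho\epsilon\geq C^*(P_{\bs})-3\rho\epsilon ,
\end{align}
where the last step is Jensen's inequality.

Now condition on the scale, the window, and the training. The shifts remain independent and uniform, so each copy meets a state vector with law $q_1\times\dots\times q_L$. This law is within total variation distance $\Delta/2$ of $q^{\otimes L}$. In a good window, a copy thus has expected cost at most $\epsilon L+\rho\epsilon L$. In any window its cost is at most $2\rho L$. The expected total cost of all copies in the frame is therefore at most $4\rho\epsilon n$.

Given the common randomness and the schedule, $D$ is uniform, and the copies are independent of one another and of the training outputs. Hence $\Ex[e+\imath]$ equals the expected total cost. Finally, $\Ex[\imath^+]\leq\Ex[\imath]+1$, because $t\log(1/t)\leq1$ on $(0,1]$, and $1\leq\rho\epsilon n/2$.
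\end{proof}

\subsection{Formal Description and Analysis of the Coding Scheme}
\label{sec:outer}
We need two more tools, proved in Appendices~\ref{app:terminal} and~\ref{app:hash}.

\begin{lemma}
\label{lem:terminal}
There is an integer $c_0$, depending only on the channel, such that any $r$ bits can be sent in $c_0r$ channel uses, with $2c_0r\log|\calX|$ bits of fresh common randomness and error probability $2^{-\Omega(r)}$. This holds against every adversary with delay $1$, even one that knows the $r$ bits.
\end{lemma}

\begin{lemma}
\label{lem:hash}
Let $\F=\F_{2^m}$ and $f:\F^{J+1}\to[0,\infty)$. For $a\in\F$, let $f_a$ be the image of the measure $f$ under the map $(d_0,\dots,d_J)\mapsto(d_j+a^jd_0)_{1\leq j\leq J}$. Let $\overline f$ be the constant function on $\F^J$ with the same total mass as $f$. For $A$ uniform on $\F$,
\begin{align}
\Ex\|f_A-\overline f\|_1\leq\Big(J2^{-m}\cdot2^{(J+1)m}\|f\|_\infty\|f\|_1\Big)^{1/2}.
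\end{align}
\end{lemma}

Set $\delta=\rho\big(5\epsilon+\Ent_2(10\epsilon)\big)$, which tends to $0$ with $\epsilon$, and assume $c_0\delta<1$. Set
\begin{align}
m=\lceil4\delta N\rceil,\qquad J=\lceil\rho N/m\rceil,\qquad K=Jm,\qquad B=\big\lfloor(N-c_0\lfloor\delta N\rfloor)/n\big\rfloor .
\end{align}
By the Gilbert--Varshamov argument, there is a linear \emph{syndrome} map on $\{0,1\}^{\rho N}$, with at most $\rho N\Ent_2(10\epsilon)+1$ output bits, that is injective on the words of weight at most $5\rho\epsilon N$. We take $\tau=n$. Below, $\Omega(N)$ hides constants that depend on $\epsilon$ and the channel but not on the adversary.

\subsubsection{Encoding}
View $\bW$ as $(W_1,\dots,W_J)\in\F^J$. The common randomness contains a uniform $A\in\F$, and the transmitter privately draws a uniform $D_0\in\F$. It forms
\begin{align}
\bD=(D_0,D_1,\dots,D_J),\qquad D_j=W_j+A^jD_0 .
\end{align}
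The bit string $\bD$ is uniform and independent of $A$. It serves as the stream for $B$ consecutive frames with independent common randomness. These frames read a prefix of some length $\Psi\leq\rho N$.

The transmitter then uses Lemma~\ref{lem:terminal} to send a terminal message $T$ of $\lfloor\delta N\rfloor$ bits. This message contains all the schedules and the syndrome of the prefix, padded with zeros to length $\rho N$. Any remaining channel uses carry a fixed symbol. We set $\psi=\max\{\Psi-m,0\}$.

\subsubsection{Decoding}
The receiver decodes $T$, which gives it the schedules and hence $\Psi$ and $\psi$. It runs the inner decoders and corrects their output with the syndrome. If $\Psi>m$, the prefix contains $D_0$, and subtracting the masks $A^jD_0$ yields the first $\psi$ bits of $\bW$.

\subsubsection{Reliability Analysis}
Mark the variables of frame $b$ with the index $b$. Since the adversary has delay $n$, its states $\bS^b$ in frame $b$ are determined by $G_1,\dots,G_{b-1}$. Condition on everything sent, read, and observed in the earlier frames. Then $\bS^b$ is fixed, the unread part of $\bD$ is uniform, and the common randomness of frame $b$ is fresh. Lemma~\ref{lem:frame} thus applies conditionally. By Azuma's inequality, with probability $1-2^{-\Omega(N)}$,
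\begin{align}
\sum_{b=1}^B(e_b+\imath_b^+)\leq5\rho\epsilon N\qquad\text{and}\qquad \Psi\geq n\sum_{b=1}^BC^*(P_{\bS^b})-4\rho\epsilon N. \label{eq:azuma}
\end{align}
The first inequality ensures that the syndrome corrects all errors. With Lemma~\ref{lem:terminal}, this gives $P_e\leq2^{-\Omega(N)}$.

\subsubsection{Secrecy Analysis}
From now on, write $G=(G_1,\dots,G_B)$. The adversary's outputs after the last frame can be simulated from $(G,T)$ and the independent common randomness of Lemma~\ref{lem:terminal}. Therefore $\I(\bW;\bZ,Q)\leq\I(\bW;G,T,A)$. Moreover, $A$ is independent of $(\bD,G,T)$.

A value $g$ of $G$ determines the states $\bs^b$, the lengths $k_b$, and the position in $\bd$ of the piece $\bd^b$ read by frame $b$. Let $P_{\bs}$ denote here the single-frame law of $(D,G)$ under the states $\bs$. Then
\begin{align}
P(\bd,g)=2^{-(J+1)m}\prod_{b=1}^B2^{k_b}P_{\bs^b}(\bd^b,g_b).
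\end{align}
Summing over $\bd$ gives $P(g)=\prod_bP_{\bs^b}(g_b)$, and so
\begin{align}
\log\big(2^{(J+1)m}P(\bD|G)\big)=\sum_{b=1}^B\imath_b. \label{eq:posterior}
\end{align}
Let $f^{g,t}(\bd)=P(\bd,g,t)$ if $2^{(J+1)m}P(\bd|g)\leq2^{\delta N}$, and $f^{g,t}(\bd)=0$ otherwise. By~\eqref{eq:azuma} and~\eqref{eq:posterior}, this truncation removes a total mass of $2^{-\Omega(N)}$. Since $W_j=D_j+A^jD_0$, we may apply Lemma~\ref{lem:hash} to each $f^{g,t}$:
\begin{align}
\sum_{g,t}\Ex\big\|f^{g,t}_A-\overline{f^{g,t}}\big\|_1\leq\sum_{g,t}\Big(J2^{\delta N-m}P(g)\|f^{g,t}\|_1\Big)^{1/2}\leq\Big(J2^{2\delta N-m}\Big)^{1/2}\leq\sqrt J\,2^{-\delta N}.
\end{align}
The second step uses the Cauchy--Schwarz inequality and the fact that $T$ takes at most $2^{\delta N}$ values. Thus the law of $(\bW,(G,T,A))$ is within $2^{-\Omega(N)}$ of the product of its two marginals. By~\eqref{eq:cont}, $\I(\bW;\bZ,Q)\leq2^{-\Omega(N)}$.

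\subsubsection{Rate Analysis}
By the convexity of $C^*$,
\[
NC^*(P_{\bS})\leq n\sum_bC^*(P_{\bS^b})+\rho(N-Bn).
\]
On the event~\eqref{eq:azuma}, we therefore have $\psi\geq N\big(C^*(P_{\bS})-O(\delta)\big)$. Also $\Ent(Q)=O(\delta)N$. Both implied constants depend only on the channel. Choosing $\epsilon$ small in terms of $\zeta$ proves the first claim of Theorem~\ref{thm:ach}. The second follows by letting $\zeta$ tend to $0$ slowly enough with $N$. \hfill$\square$

\subsection{Reducing Common Randomness}
\label{sec:cr}
\begin{corollary}
\label{cor:cr}
Against oblivious adversaries, $C^*$ is achievable with $\Ent(Q)\leq6\log N$, and with the requirements of Definition~\ref{def:ach} holding uniformly over all distributions of $\bW$. If the main channel is not symmetrizable, no common randomness is needed.
\end{corollary}

\begin{proof}
Fix $\zeta$ and take the code above, for which $K=O(N)$. Add a uniform $\mathbf V\in\{0,1\}^K$ to the common randomness and encode $\mathbf w\oplus\mathbf V$ in place of $\mathbf w$. For each pair $(\mathbf w,\bs)$, consider three functions of $(Q,\mathbf V)$ with values in $[0,1]$:
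\begin{itemize}
\item the conditional error probability;
\item the conditional probability that $\psi/N<C^*(P_{\bs})-\zeta$;
\item the total variation distance between the conditional law of $\bZ$ and its law given only $Q$ under a uniform message.
\end{itemize}
By Theorem~\ref{thm:ach} and Pinsker's inequality, each has mean $2^{-\Omega(N)}$. Draw $N^6$ independent values of $(Q,\mathbf V)$. By Hoeffding's inequality, each empirical mean exceeds $2N^{-2}$ with probability at most $\exp(-2N^2)$. There are only $3\cdot2^K|\calS|^N$ such means, so some draw keeps all of them at most $2N^{-2}$.

Let the new common randomness $Q'$ be a uniform index into this draw. For any law of $\bW$, the law of $(\bW,(\bZ,Q'))$ is within $4N^{-2}$ of the product of its two marginals. By~\eqref{eq:cont}, $\I(\bW;\bZ,Q')=O(1/N)$. Now let $\zeta\to0$ slowly.

A nonsymmetrizable arbitrarily varying channel has positive capacity for deterministic codes under average error~\cite{CN}. In that case the transmitter can draw $Q'$ itself and send it in a preamble of length $\lceil\sqrt N\rceil$. Secrecy is unaffected, since it holds with $Q'$ revealed.
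\end{proof}

\section{Proof of Theorem~\ref{thm:conv}: Converse}
\label{sec:conv}
We first record a bound that is used again in Section~\ref{sec:examples}. Suppose that $P_e\to0$ and $\Pb(\psi\geq Nr)\to1$ under some law of the states. The first $\lfloor Nr\rfloor$ bits of $\bW$ can then be decoded from $(\bY,Q)$, and Fano's inequality gives
\begin{align}
\I(\bW;\bY)\geq\I(\bW;\bY,Q)-\Ent(Q)\geq Nr-o(N). \label{eq:fano}
\end{align}

Let a sequence of codes achieve $R$. Fix $p$ and $r<R(p)$. If the states are i.i.d.\ according to $p$, their type converges to $p$ in probability, so $\Pb(\psi\geq Nr)\to1$ by the continuity of $R$. Now let the states be i.i.d.\ according to any $q\sim p$. The transmitter sees the same memoryless channel $W^p_{\oX|X}$, so the law of $\psi$ is unchanged. Hence~\eqref{eq:fano} holds uniformly over $q\sim p$. Moreover,
\[
\I_q(\bW;\bZ|\bS)\leq\max_{\bs}\I(\bW;\bZ|\bs)\to0.
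\]
With $U=\bW$, and with $Q$ counted as private randomness, the encoder is an $N$-letter strategy. Thus $\Cfb(p)\geq r$, which proves $R\leq\Cfb$. If $R$ is also convex, then $R\leq C^*$ by the definition of $C^*$. The remaining claims follow from Theorem~\ref{thm:ach}. \hfill$\square$

\section{Proofs of Theorems~\ref{thm:swap}--\ref{thm:delay}: Three Examples}
\label{sec:examples}

\subsection{Entropy Balance for Selection Channels}
Consider an $L$-letter strategy on a selection channel. Let the states be independent of one another and of the transmitter's randomness, but not necessarily identically distributed. Define
\begin{align}
a_i=\I(U;Y^i),\qquad b_i=\I(U;Y^i,Z^i),\qquad c_i=\Ent(Y^i,Z^i|U)-\Ent(Z^i).
\end{align}
These quantities vanish at $i=0$ and satisfy
\begin{align}
a_i\leq b_i,\qquad c_L=\Ent(Y^L|Z^L,U)-\I(U;Z^L)\geq-\I(U;Z^L). \label{eq:ends}
\end{align}
For a set $\mathcal A$ of coordinates, let $g(\mathcal A)$ be the entropy of these coordinates of the $i$-th input given $(Y^{i-1},Z^{i-1})$. Let $h(\mathcal A)\leq g(\mathcal A)$ be their entropy given $(Y^{i-1},Z^{i-1},U)$. The state $S=S_i$ is independent of $U$, the past, and the $i$-th input. The chain rule and the fact that conditioning reduces entropy therefore give
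\begin{align}
\begin{split}
a_i-a_{i-1}&\leq\Ex\big[|\calB_S|-h(\calB_S)\big],\\
b_i-b_{i-1}&=\Ex\big[g(\calB_S\cup\calE_S)-h(\calB_S\cup\calE_S)\big],\\
c_i-c_{i-1}&\leq\Ex\big[h(\calB_S\cup\calE_S)-g(\calE_S)\big].
\end{split}\label{eq:incr}
\end{align}

\subsection{Proof of Theorem~\ref{thm:swap}}
The bracket in~\eqref{eq:C} equals $(1-2\alpha)\big[\I(U;X_0)-\I(U;X_1)\big]$, whose maximum is $|1-2\alpha|$. To compute $\Cfb$, assume by symmetry that $\alpha\leq1/2$.

For the lower bound, first send two random bits, and let the one received be the current key $k$. To send a message bit $w$, transmit $(w\oplus k,k')$ with a fresh random bit $k'$.
\begin{itemize}
\item If $S=0$, the receiver obtains $w$ and the adversary sees only $k'$. The key $k$ is kept.
\item If $S=1$, the receiver obtains $k'$ and the adversary sees $w\oplus k$. The next slot carries $w\oplus k$ on both coordinates, and $k'$ then replaces $k$.
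\end{itemize}
Each key masks at most one bit seen by the adversary, so nothing leaks. A message bit takes $1+\alpha$ slots on average. The law of large numbers and Fano's inequality give $\Cfb(\alpha)\geq1/(1+\alpha)$.

For the upper bound, write $h_0,h_1,h_{01}$ and $g_0,g_1,g_{01}$ for the values of $h$ and $g$ on $\{0\}$, $\{1\}$, $\{0,1\}$. By~\eqref{eq:incr}, each increment of $a+\alpha b+c$ is at most
\begin{align}
1-(1-\alpha)h_0-\alpha h_1+\alpha(g_{01}-h_{01})+h_{01}-\alpha g_0-(1-\alpha)g_1\leq1-(1-2\alpha)(g_1-h_1)\leq1,
\end{align}
where we used $h_{01}\leq h_0+h_1$ and $g_{01}\leq g_0+g_1$. Summing and applying~\eqref{eq:ends} gives $(1+\alpha)\I(U;Y^L)-\I(U;Z^L)\leq L$. Hence $\Cfb(\alpha)\leq1/(1+\alpha)$.

Thus $\Cfb(\alpha)=\max\{1/(1+\alpha),1/(2-\alpha)\}$ on $[0,1]$. This function is continuous and convex, so Theorem~\ref{thm:conv} completes the proof. \hfill$\square$

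\subsection{Proof of Theorem~\ref{thm:nomax}}
The input has two blocks. Block $\sA$ consists of two packets of two bits each, and block $\sB$ of three packets of one bit each. A state names a block and one of its packets. The receiver obtains that packet, the adversary obtains the other packets of that block, and nobody obtains the other block. Let $p_{\sA}$ and $p_{\sB}$ be uniform on the two $\sA$-states and the three $\sB$-states, respectively, and let $p^*=(p_{\sA}+p_{\sB})/2$.

\subsubsection{Two Achievable Functions}
A \emph{lane} of size $\nu$ is a group of $\nu$ input bits, of which the receiver obtains one and the adversary obtains the rest. An $\sA$-slot offers two lanes of size $2$, and a $\sB$-slot offers one lane of size $3$. Before each slot, the transmitter fills each block as though that block were about to be selected. A lane supports three operations.
\begin{itemize}
\item \emph{Key:} send $\nu$ fresh random bits. The one received becomes a key.
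\item \emph{Load:} send $\nu$ message bits masked by $(k_1,\dots,k_{\nu-1},k_1\oplus\dots\oplus k_{\nu-1})$, using $\nu-1$ unused keys.
\item \emph{Repeat:} send on all $\nu$ coordinates a bit that the adversary overheard in an earlier load.
\end{itemize}
Any $\nu-1$ coordinates of a mask are uniform, so these operations leak nothing. A load is delivered after $\nu-1$ repeats. Idle lanes carry zeros.

Cycling through two keys, one load, and two repeats in the $\sB$-slots achieves $R_1(p)=\frac35p(\sB)$, where $p(\sB)$ is the mass of the $\sB$-states.

For the second scheme, the first lane of the $i$-th $\sA$-slot performs load number $i$, for each $i\geq2$. Pair the second lane of that slot with the $i$-th $\sB$-slot, for each $i\geq1$. Whichever member of the pair occurs first generates the key for load $i+1$. The other performs the repeat for load $i-1$, if $i\geq3$. These roles depend only on past states. Each key precedes its load, and each repeat follows its load. With $n_{\sA}$ and $n_{\sB}$ slots of the two kinds, loads $2,\dots,\min\{n_{\sA},n_{\sB}\}-1$ are delivered. This achieves $R_2(p)=2\min\{p(\sA),p(\sB)\}$. We have $R_1(p_{\sB})=3/5$ and $R_2(p^*)=1$.

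\subsubsection{The Trade-off}
Let a sequence of codes achieve $R$. Take $N$ even and $U=\bW$. Suppose that the state in slot $i$ is uniform over the states of a block $\mathcal A$ with $\nu$ packets of $w$ bits. Put $x_i=h(\mathcal A)/\nu\geq0$ and $y_i=(g(\mathcal A)-h(\mathcal A))/\nu$. Subadditivity gives $\Ex[h(\calB_S)]\geq x_i$, and Han's inequality gives $\Ex[g(\calE_S)]\geq\frac{\nu-1}{\nu}g(\mathcal A)$. Hence~\eqref{eq:incr} becomes
\begin{align}
a_i-a_{i-1}\leq w-x_i,\qquad b_i-b_{i-1}=\nu y_i,\qquad c_i-c_{i-1}\leq x_i-(\nu-1)y_i .
\end{align}

We compare two experiments. In both, the first $N/2$ states are i.i.d.\ according to $p_{\sB}$. Let $Nx$ and $Ny$ be the sums of $x_i$ and $y_i$ over this first half. By causality, they are the same in both experiments. The inequalities below hold up to $o(1)$, by~\eqref{eq:fano} and~\eqref{eq:ends}.

In the first experiment, the second half also follows $p_{\sB}$. Since $a_N\leq b_{N/2}+N/2$,
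\begin{align}
R(p_{\sB})\leq3y+1/2. \label{eq:expI}
\end{align}
In the second experiment, it follows $p_{\sA}$. Let $Nx'$ and $Ny'$ be the sums over that half. The bounds on $a_N$, $b_N$, and $c_N$ give, respectively,
\begin{align}
R(p^*)\leq3/2-x-x',\qquad R(p^*)\leq3y+2y',\qquad 0\leq x+x'-2y-y'.
\end{align}
Adding these with weights $2,1,2$ yields $3R(p^*)\leq3-y$. Together with~\eqref{eq:expI}, this proves~\eqref{eq:tradeoff}. Since $3/5+9>19/2$, no achievable function dominates both $R_1$ and $R_2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:delay}}
Let $\calS=\{1,\dots,500\tau\}$ and $\lambda=1/(50\tau)$. The input is $X=(F,V)\in\calS\times\{0,1\}$, which we read as a frequency band and a bit. The adversary always sees $F$, and it sees $V$ exactly when $S=F$. The monitor is $\oX=S$. With probability $1-\lambda$, the receiver's output is erased. Otherwise it is a vector in $\{0,1\}^{\calS}$ whose coordinate $F$ equals $V$ and whose other coordinates are independent and uniform. The main channel ignores the state and has capacity $\lambda$.

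Fix $F$ at a least likely state and let $U=V$ be uniform. This gives $C(p)\geq\lambda-1/|\calS|=0.9\lambda$.

Now let a sequence of codes achieve $R$ against delay $\tau$, and let $r<\min_pR(p)$. Consider the adversary that takes $S_i$ to be a most likely value of $F_i$ given $Z^{i-\tau}$. This is well defined by recursion on $i$. Let $\widehat F_i$ be a most likely value of $F_i$ given $(\bW,Y^{i-1})$, and put
\begin{align}
\beta=\frac1N\sum_{i=1}^N\Pb(S_i=F_i),\qquad\gamma=\frac1N\sum_{i=1}^N\Pb(\widehat F_i=F_i).
\end{align}
We show that secrecy needs $\beta$ to be small, that reliability needs $\gamma$ to be large, and that $\gamma$ cannot be much larger than $\beta$.

First, given $\bZ$ and the receiver's channel noise, $\bY$ is determined by the bits $V_i$ in the unerased slots with $S_i\neq F_i$. The noise is independent of $(\bW,X^N,\bZ)$. Hence
\begin{align}
\I(\bW;\bY)\leq\I(\bW;\bZ)+\I(\bW;\bY|\bZ)\leq o(1)+\lambda N(1-\beta). \label{eq:b1}
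\end{align}

Second, given $(\bW,Y^{i-1})$, an unerased $Y_i$ has density $1+\sum_f\mu_f(-1)^{y_f}$ with respect to the uniform law, where $|\mu_f|\leq\Pb(F_i=f|\bW,Y^{i-1})$. Its divergence from the uniform law is at most $\log(1+\sum_f\mu_f^2)$, and $\sum_f\mu_f^2\leq\max_f\Pb(F_i=f|\bW,Y^{i-1})$. By the chain rule and Jensen's inequality,
\begin{align}
\I(\bW;\bY)\leq\lambda N\log(1+\gamma). \label{eq:b2}
\end{align}

Third, let $I_i=\I(F_i;\bW,\bY|Z^{i-\tau})$. Since $F_i$ is part of $Z_i$, we have $I_i\leq\I(Z^i;\bW,\bY)-\I(Z^{i-\tau};\bW,\bY)$. Summing over $i$ gives
\begin{align}
\sum_{i=1}^NI_i\leq\tau\,\I(\bZ;\bW,\bY)\leq\tau\big(\I(\bZ;\bW)+\I(X^N;\bY)\big)\leq\tau\lambda N+o(1).
\end{align}
If $F_i$ were independent of $(\bW,\bY)$ given $Z^{i-\tau}$, the guess $\widehat F_i$ could do no better than $S_i$. Pinsker's inequality therefore gives $\Pb(\widehat F_i=F_i)\leq\Pb(S_i=F_i)+\sqrt{I_i/2}$. Averaging over $i$,
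\begin{align}
\gamma\leq\beta+\sqrt{\tau\lambda/2}+o(1)=\beta+0.1+o(1).
\end{align}

If $\gamma\leq1/2$, then~\eqref{eq:b2} gives $\I(\bW;\bY)\leq\lambda N\log(3/2)<0.6\lambda N$. Otherwise $\beta\geq0.4-o(1)$, and~\eqref{eq:b1} gives $\I(\bW;\bY)\leq0.6\lambda N+o(N)$. By~\eqref{eq:fano}, $r\leq0.6\lambda$. \hfill$\square$

\section{Discussion and Conclusion}
\label{sec:disc}
A transmitter that monitors its adversary can do better than one that is merely told the type of the attack. Up to convexification, it can attain against arbitrary and slowly adaptive attacks the rates that feedback codes attain against i.i.d.\ states.

Three questions remain open. First, \eqref{eq:Cfb} is a multi-letter expression. Every strategy gives a lower bound, but evaluating $\Cfb$ in general includes the open problem of the wiretap channel with generalized feedback~\cite{Bassi}. Second, our example without a largest achievable function has five states. We do not know whether $C^*$ is always pointwise optimal for two states and conditionally independent outputs. Third, Theorem~\ref{thm:delay} shows that fast adversaries call for a different rate function, which we have not determined.

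\appendices

\section{Proof of Lemma~\ref{lem:library}}
\label{app:library}
We use the compound wiretap coding theorem in the form of~\cite[Theorem~2]{SL}. It concerns any family, finite or not, of memoryless wiretap channels with common finite alphabets. For every input distribution, each positive rate below $\inf\I(\text{input};\text{main output})-\sup\I(\text{input};\text{wiretap output})$ is achievable. The maximal error probability and the leakage about a uniform message tend to $0$ uniformly over the family.

Fix $p$. We claim that some inner code $\kappa_p$, of some length, suits every $q\sim p$. For such $q$ we have $C^*(q)\leq\Cfb(q)=\Cfb(p)$. If $\Cfb(p)=0$, a code with no message bits will do. Otherwise, choose an $L_0$-letter strategy whose value in~\eqref{eq:Cfb} exceeds $\max\{\Cfb(p)-\epsilon,0\}$. Independent repetitions of this strategy form a memoryless wiretap channel with input $U$, outputs $Y^{L_0}$ and $(Z^{L_0},S^{L_0})$, and unknown parameter $q\sim p$. Apply the quoted theorem at a rate just below the value of the strategy. Discard at most half of the messages so that their number is a power of two; this at most doubles the leakage. For a large block length, \eqref{eq:suits} holds for all $q\sim p$.

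Both conditions in~\eqref{eq:suits} are open in $q$. The set of $q$ that $\kappa_p$ does not suit is therefore compact, and its image under $\sigma$ misses $\sigma(p)$. Hence there is $\eta_p>0$ such that $\kappa_p$ suits all $q$ with $\|\sigma(q)-\sigma(p)\|_1<3\eta_p$. Choose finitely many $p_i$ such that the open balls with centers $\sigma(p_i)$ and radii $\eta_{p_i}$ cover $\sigma(\calP(\calS))$, and let $\eta=\min_i\eta_{p_i}$.

Given $\widehat\sigma$, select a code $\kappa_{p_i}$ with $\|\widehat\sigma-\sigma(p_i)\|_1<2\eta_{p_i}$, or any of the codes if there is no such $i$. If $\|\widehat\sigma-\sigma(q)\|_1<\eta$, such an $i$ exists, and every such $i$ satisfies $\|\sigma(q)-\sigma(p_i)\|_1<3\eta_{p_i}$. The selected code thus suits $q$. Finally, concatenating independent copies of a code preserves~\eqref{eq:suits}, so we may give all the codes a common length $L\geq1/\epsilon$. \hfill$\square$

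\section{Proof of Lemma~\ref{lem:terminal}}
\label{app:terminal}
To send a bit $c$, draw a pair $(X^{(0)},X^{(1)})$ uniformly from $\calX^2$ using common randomness, and transmit $X^{(c)}$. Under a state distribution $q$, the triple $(X^{(0)},X^{(1)},Y)$ has law $\mu_{c,q}(x_0,x_1,y)=|\calX|^{-2}W^q_{Y|X}(y|x_c)$. An equality $\mu_{0,q}=\mu_{1,q'}$ would make $W^q_{Y|X}(\cdot|x)$ independent of $x$, contrary to~\eqref{eq:pos}. The compact convex sets $\{\mu_{0,q}\}_q$ and $\{\mu_{1,q}\}_q$ are thus disjoint. By separation, there is a function $\varphi$ of the triple whose mean, in every state, is at least $1$ when $c=0$ and at most $-1$ when $c=1$.

Repeat this $c_1$ times with fresh pairs, and decode $c$ from the sign of the sum of the values of $\varphi$. Each state is chosen before the corresponding pair is used, so Azuma's inequality applies. For a large constant $c_1$, the error probability is at most $1/100$, conditionally on the message and on all earlier transmissions.

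For large $r$, the Gilbert--Varshamov bound provides a binary code with $2^r$ words, length $2r$, and relative distance at least $1/10$. Send the bits of a codeword as above. By Azuma's inequality again, a fraction $1/20$ or more of them is wrong with probability $2^{-\Omega(r)}$. Take $c_0=2c_1$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}
Use the Fourier transform $\widehat f(\boldsymbol\omega)=\sum_{\bd}f(\bd)(-1)^{\operatorname{tr}\sum_j\omega_jd_j}$, where $\operatorname{tr}$ is the trace from $\F$ to $\F_2$. For $\boldsymbol\omega=(\omega_1,\dots,\omega_J)$,
\begin{align}
\widehat{f_a}(\boldsymbol\omega)=\widehat f\Big(\sum_{j=1}^J\omega_ja^j,\ \omega_1,\dots,\omega_J\Big).
\end{align}
If $\boldsymbol\omega\neq0$, the first argument is a nonconstant polynomial in $a$ of degree at most $J$, so it takes each value at most $J$ times. The Cauchy--Schwarz inequality and Parseval's identity give
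\begin{align}
\Ex\|f_A-\overline f\|_1^2\leq\Ex\sum_{\boldsymbol\omega\neq0}\widehat{f_A}(\boldsymbol\omega)^2\leq J2^{-m}\sum_{\boldsymbol\omega'\in\F^{J+1}}\widehat f(\boldsymbol\omega')^2=J2^{-m}\,2^{(J+1)m}\|f\|_2^2 .
\end{align}
The lemma follows from Jensen's inequality and $\|f\|_2^2\leq\|f\|_\infty\|f\|_1$. \hfill$\square$

\end{document}
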